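\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}

\title{A Self-Coupling Inequality with Linear Regression and\\
Gaussian Extremality for Information-Constrained\\
Optimal Transport between Arbitrary Marginals}
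\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How closely can two copies of an arbitrary distribution imitate a correlated Gaussian pair while using no more mutual information than that pair? Zou, Chen, \"Ozg\"ur, and Wang showed that its cross-covariance can always be reached. We show that its whole regression function can be reproduced. For every centered law on $\R^d$ with a finite first moment and every $s\in[0,1)$, there is an exchangeable pair with this marginal such that $\E[Y\mid X]=sX$ and $I(X;Y)\le-\frac d2\log(1-s^2)$. Among square-integrable laws, only nondegenerate Gaussians need the full amount when $s>0$. A matrix version contains the earlier inequality and gives the sharp bound for any number of copies. The copies are posterior samples from Eldan's stochastic localization, and their information cost is computed by an exact identity.
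As a first application, we remove the assumption of equal marginals. At rate $R$, any two laws attain the fraction $\sqrt{1-e^{-2R/d}}$ of their maximal covariance. For given covariance matrices, Gaussians maximize the excess of the information-constrained, or entropic, transport cost over the unconstrained one. The first of these bounds extends to limited common randomness.
\end{abstract}

\begin{IEEEkeywords}
Entropic optimal transport, exchangeable pairs, Gaussian extremality, information-constrained optimal transport, self-coupling, stochastic localization.
\end{IEEEkeywords}

\section{Introduction}

Information-constrained optimal transport measures what is lost when a transport plan may carry only a bounded amount of information \cite{BWO}. For quadratic cost and laws $\mu,\nu$ on $\R^d$, its value is
\begin{equation}\label{eq:problem}
 D_{\mu,\nu}(R)=\inf_{\substack{X\sim\mu,\ Y\sim\nu\\ I(X;Y)\le R}}\E|X-Y|^2 .
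\end{equation}
At $R=\infty$ this is the squared Wasserstein distance $W_2^2(\mu,\nu)$. The problem also arises in source coding with a prescribed output law \cite{SLY}, and its Lagrangian form is entropic optimal transport \cite{Cuturi}.

For equal marginals, Zou, Chen, \"Ozg\"ur, and Wang \cite[Theorem~1]{ZCOW} recently identified the worst case. If $\mu$ has covariance $I_d$ and $0\preceq S\prec I_d$, they find a coupling of $\mu$ with itself such that
\begin{equation}\label{eq:zcow}
 \Sym\Cov(X,Y)\succeq S,\qquad I(X;Y)\le-\tfrac12\log\det(I_d-S^2),
\end{equation}
where $\Sym$ denotes the symmetric part. The right-hand side is optimal for the Gaussian law, and they prove that every other law needs strictly less when $S\succ0$. They also show that the obvious extension to two different marginals is false, and they raise the question of more than two copies.

The results we know for different marginals are of three kinds. First, one or both marginals may be Gaussian. This is the setting of the transport inequality in \cite{BWO}, of Liu's two-sided estimates up to universal constants \cite{Liu}, and of the formulas in \cite{CWL}. Second, the entropic cost with parameter $\varepsilon$ exceeds the unregularized cost by at most $\frac d2\varepsilon\log\frac1\varepsilon+O(\varepsilon)$. This was proved for bounded, compactly supported densities in \cite{CPT} and under a moment of order $2+\delta$ in \cite{EN}. Third, the precise asymptotics as $\varepsilon\to0$ are studied in \cite{CT,CGN}. We are not aware of an earlier bound that is sharp at every rate and holds for all pairs of marginals.

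In this work we strengthen \eqref{eq:zcow} in a way that yields such a bound. In its simplest form, our main result says that every centered law $\mu$ with a finite first moment admits an exchangeable pair $X,Y\sim\mu$ with
\begin{equation}\label{eq:main-intro}
 \E[Y\mid X]=sX,\qquad I(X;Y)\le-\frac d2\log(1-s^2),
\end{equation}
for any prescribed $s\in[0,1)$. The first condition fixes the correlation of $Y$ with every function of $X$, whereas \eqref{eq:zcow} concerns only linear functions. It is the linearity condition in Stein's method of exchangeable pairs \cite{Stein}. By itself it is easy to meet: keep $X$ with probability $s$ and resample it otherwise. For an atomless law and $s>0$, however, that coupling has infinite mutual information. The point of \eqref{eq:main-intro} is that exact linearity is available within the Gaussian budget. The full theorem allows a different coefficient in each direction, contains \eqref{eq:zcow}, and treats any number of copies at once.

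Our proof keeps one idea from \cite{ZCOW}: the copies are independent samples from a common posterior. Such couplings also underlie the Markov chains of \cite{CE}. In place of the fixed Ornstein--Uhlenbeck observation of \cite{ZCOW}, we use Eldan's stochastic localization \cite{Eldan13}, in which the observation is continually renormalized by the posterior covariance. The process, its extension to singular covariances \cite{EMZ}, and its reading as a Gaussian channel \cite{EM} are known. It has been used to decompose measures at low entropy cost \cite{Eldan20} and to couple different measures \cite{AXY}. With this normalization the regression is linear by a short computation, but data processing gives only $I(X;Y)\le-\frac d2\log(1-s)$, which has the wrong order for small $s$. The new step is to compute how much the copies jointly reveal about the observation. Linear regression, applied at every intermediate time, reduces this to an orthogonal projection and supplies the missing term $-\frac d2\log(1+s)$. Matrix targets are reached by bringing the coordinates into the observation one after another.

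The benefit of linear regression is that it survives composition with any other coupling. Composing with an optimal transport plan gives
\begin{equation}\label{eq:excess-intro}
 D_{\mu,\nu}(R)-W_2^2(\mu,\nu)\le D_{G_\mu,G_\nu}(R)-W_2^2(G_\mu,G_\nu),
\end{equation}
where $G_\mu$ and $G_\nu$ are the Gaussian laws with the same means and covariances as $\mu$ and $\nu$. It also gives a sharp multiplicative bound, which is a valid replacement for the inequality refuted in \cite{ZCOW}.

Section~\ref{sec:main} states and proves the self-coupling theorem. Section~\ref{sec:two} treats different marginals, and Section~\ref{sec:cr} treats limited common randomness. Section~\ref{sec:conclusion} lists what remains open. The appendices contain the construction of the process, the approximation argument, and the equality case.

\section{The self-coupling inequality with linear regression}\label{sec:main}

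\subsection{Statement and consequences}

Let $\cP_p(\R^d)$ be the set of laws with a finite moment of order $p$, and let $\gamma=\cN(0,I_d)$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Logarithms are natural. Superscripts label copies and subscripts label coordinates. The information cost of $n$ copies of $\mu$ is their total correlation,
\[
 \TC(X^1,\dots,X^n)=\KL\bigl(\mathrm{Law}(X^1,\dots,X^n)\,\big\|\,\mu^{\otimes n}\bigr),
\]
which is the mutual information when $n=2$. For $n$ jointly Gaussian scalars with common correlation $s$, it equals
\[
 g_n(s)=-\tfrac12\log\bigl[(1-s)^{n-1}(1+(n-1)s)\bigr].
\]
The inverse of $g_2$ is $\rho(r)=\sqrt{1-e^{-2r}}$. Given $s_1,\dots,s_d$, we write $x_{\prec i}=(x_j:s_j>s_i)$.

\begin{theorem}[Self-coupling with linear regression]\label{thm:main}
Let $\mu\in\cP_1(\R^d)$ be centered, and let $S=\diag(s_1,\dots,s_d)$ with $0\le s_i<1$. There is an exchangeable sequence $X^1,X^2,\dots$ with marginal $\mu$ that has the following properties, where $(X,Y)=(X^1,X^2)$.
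\begin{enumerate}[label=(\alph*)]
\item For every $n\ge2$,
\begin{equation}\label{eq:tc}
 \TC(X^1,\dots,X^n)\le\sum_{i=1}^d g_n(s_i).
\end{equation}
\item There are functions $r_i$ such that
\begin{equation}\label{eq:regression}
 \E[Y_i\mid X]=s_iX_i+(1-s_i)\,r_i(X_{\prec i}),\qquad
 \|r_i(X_{\prec i})\|_1\le\bigl\|\E[X_i\mid X_{\prec i}]\bigr\|_1 .
\end{equation}
In particular, $\E[Y\mid X]=sX$ when $S=sI_d$.
\item If $\mu\in\cP_2(\R^d)$, then
\begin{equation}\label{eq:contraction}
 \bigl\|X_i-\E[Y_i\mid X]\bigr\|_2\le(1-s_i)\|X_i\|_2 .
\end{equation}
If, in addition, the covariance $\Sigma$ of $\mu$ is diagonal, then $\E[XY^\top]\succeq S\Sigma$.
\end{enumerate}
The bound \eqref{eq:tc} is sharp: every coupling of $n$ copies of $\gamma$ with $\Sym\Cov(X^j,X^l)\succeq S$ for all $j\ne l$ has total correlation at least $\sum_i g_n(s_i)$. If $S=sI_d$ with $0<s<1$ and $\mu\in\cP_2(\R^d)$ is not a nondegenerate Gaussian, the sequence can be chosen with $I(X;Y)<d\,g_2(s)$.
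\end{theorem}

The construction is given in Section~\ref{sec:construction}, and its information cost is computed in Section~\ref{sec:entropy}. The first consequence extends \eqref{eq:zcow}, which is the case $n=2$, to any number of copies.

\begin{corollary}[Many copies]\label{cor:many}
Let $\mu$ have covariance $\Sigma\succ0$, let $0\preceq S\prec\Sigma$, and set $\tilde S=\Sigma^{-1/2}S\Sigma^{-1/2}$. There is an exchangeable sequence with marginal $\mu$ such that $\Cov(X^j,X^l)\succeq S$ for all $j\neq l$ and, for every $n\ge2$,
\[
 \TC(X^1,\dots,X^n)\le-\tfrac12\log\det\bigl[(I_d-\tilde S)^{n-1}(I_d+(n-1)\tilde S)\bigr].
\]
For Gaussian $\mu$, no coupling meeting the covariance constraints does better.
\end{corollary}

\begin{proof}
Center and whiten $\mu$, rotate so that $\tilde S$ is diagonal, and apply Theorem~\ref{thm:main}. Total correlation is unchanged when the same invertible affine map is applied to every copy.
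\end{proof}

The second consequence concerns rate-distortion theory with a Bregman divergence $B_\Phi(x,z)=\Phi(x)-\Phi(z)-\ip{\nabla\Phi(z)}{x-z}$ as distortion measure \cite{BMDG}. A single test channel serves for all $\Phi$.

\begin{corollary}[A universal test channel]
Let $X\sim\mu\in\cP_1(\R^d)$ be centered, let $0\le R<\infty$, and set $s=\rho(R/d)$. There is a reconstruction $\widehat X$ with the law of $sX$ such that $I(X;\widehat X)\le R$ and $\E[X\mid\widehat X]=\widehat X$. For every differentiable convex $\Phi\in L^1(\mu)$,
\[
 \E B_\Phi(X,\widehat X)=\E\Phi(X)-\E\Phi(sX).
\]
\end{corollary}

\begin{proof}
Take $\widehat X=sY$. Exchangeability gives $\E[X\mid Y]=sY$, so the linear term of $B_\Phi$ has conditional mean zero given $Y$.
\end{proof}

For $\Phi(x)=|x|^2$ the distortion is $e^{-2R/d}\Tr\Sigma$, the classical Gaussian upper bound.

\begin{remark}[The remainder in \eqref{eq:regression}]
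If $\E[X_i\mid X_{\prec i}]=0$ for all $i$, then $\E[Y\mid X]=SX$ exactly. This holds, for example, when $\mu$ is invariant under sign changes of the coordinates. In general the remainder cannot be dropped, whatever the information budget. Let $\mu$ be uniform on $(1,0)$ and $(-\frac12,\pm\frac{\sqrt3}2)$, and let $S=\diag(0,s)$ with $s>\frac23$. Then $S$ maps two of these points outside the convex hull of the support, so $SX$ is not a conditional mean of $Y\sim\mu$.
\end{remark}

\subsection{Stochastic localization and the posterior construction}\label{sec:construction}

Assume for now that $\mu$ has finite support $\mathcal X$. This assumption is removed in Appendix~\ref{app:limit}. Set
\[
 T=-\log\bigl(1-\max_i s_i\bigr),\qquad \sigma_t=1-e^{-(T-t)},\qquad 0\le t\le T .
\]
The function $\sigma_t$ decreases from $\max_is_i$ to $0$. Define $t_i$ by $\sigma_{t_i}=s_i$, and call coordinate $i$ \emph{active} from time $t_i$ onward. Let $\Pi_t$ be the orthogonal projection onto the coordinates active at time $t$.

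Let $W$ be a standard Brownian motion in $\R^d$ with its augmented filtration $(\cF_t)$. We evolve a probability vector $p_t$ on $\mathcal X$, with mean $a_t$ and covariance $A_t$, by
\begin{equation}\label{eq:sde}
 p_0=\mu,\qquad \dd p_t(x)=p_t(x)\ip{\xi_t(x)}{\dd W_t},\qquad
 \xi_t(x)=(\Pi_tA_t\Pi_t)^{-1/2}\,\Pi_t(x-a_t).
\end{equation}
Here the inverse is the pseudoinverse. For $\Pi_t=I_d$ this is Eldan's process. Appendix~\ref{app:sde} shows that \eqref{eq:sde} has an $(\cF_t)$-adapted solution, which is a continuous martingale. By construction,
\begin{equation}\label{eq:xi}
 \sum_xp_t(x)\xi_t(x)=0,\qquad
 \sum_xp_t(x)|\xi_t(x)|^2=N_t:=\rank(\Pi_tA_t\Pi_t)\le\Tr\Pi_t .
\end{equation}
The mean satisfies
\[
 \dd a_t=G_t\,\dd W_t,\qquad G_t=A_t\Pi_t(\Pi_tA_t\Pi_t)^{-1/2}.
\]
If $p_t(x)>0$, then $\Pi_t(x-a_t)$ lies in the range of $\Pi_tA_t\Pi_t$, and therefore
\begin{equation}\label{eq:Gxi}
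 \Pi_tG_t\,\xi_t(x)=\Pi_t(x-a_t).
\end{equation}

Given $\cF_T$, draw $X^1,X^2,\dots$ independently from $p_T$. The sequence is exchangeable, and $\Pr(X^j=x\mid\cF_t)=p_t(x)$. In particular, each copy has law $\mu$. The next lemma shows that $\sigma_t$ is the regression coefficient left to the active coordinates at time $t$.

\begin{lemma}[Conditional regression]\label{lem:regression}
For $0\le t\le T$,
\begin{equation}\label{eq:cond-reg}
 \E[\Pi_t(Y-a_t)\mid X,\cF_t]=\sigma_t\,\Pi_t(X-a_t).
\end{equation}
Consequently, $\E[\xi_t(X^l)\mid X^j,\cF_t]=\sigma_t\,\xi_t(X^j)$ for all $j\ne l$.
\end{lemma}

\begin{proof}
Fix $t$ and $x$. By It\^o's product rule, the process $p_u(x)(x-a_u)$ has drift $-p_u(x)G_u\xi_u(x)$. For $u\ge t$ we have $\Pi_t\Pi_u=\Pi_t$. Hence \eqref{eq:Gxi} shows that
\[
 e^{u}\,p_u(x)\,\Pi_t(x-a_u),\qquad t\le u\le T,
\]
is a bounded martingale. Since $X$ and $Y$ are independent given $\cF_T$,
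\[
 \E[\mathbf 1_{\{X=x\}}\Pi_t(X-Y)\mid\cF_t]
 =\E[p_T(x)\Pi_t(x-a_T)\mid\cF_t]
 =(1-\sigma_t)\,p_t(x)\,\Pi_t(x-a_t).
\]
Dividing by $p_t(x)$ gives \eqref{eq:cond-reg}.
\end{proof}

We now derive parts (b) and (c) of the theorem for finite support. Write $\alpha_i=\E[X_i\mid\cF_{t_i}]$. The $i$th coordinate of \eqref{eq:cond-reg} at time $t_i$, conditioned on $X$, reads
\begin{equation}\label{eq:alpha}
 \E[Y_i\mid X]=s_iX_i+(1-s_i)\E[\alpha_i\mid X].
\end{equation}
Before time $t_i$, the vector $\xi_t(x)$ depends on $x$ only through $x_{\prec i}$. The same is then true of $p_{t_i}(x)/p_0(x)$; see Appendix~\ref{app:sde}. Thus $X$ and $\cF_{t_i}$ are conditionally independent given $X_{\prec i}$, so that
\[
 \E[\alpha_i\mid X]=\E[\alpha_i\mid X_{\prec i}],\qquad
 \alpha_i=\E\bigl[\E[X_i\mid X_{\prec i}]\bigm|\cF_{t_i}\bigr].
\]
Conditional expectations are contractions in $L^1$, which proves \eqref{eq:regression}. Also by \eqref{eq:alpha},
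\[
 X_i-\E[Y_i\mid X]=(1-s_i)\E[X_i-\alpha_i\mid X].
\]
Since $\|X_i-\alpha_i\|_2\le\|X_i\|_2$, this proves \eqref{eq:contraction}.

For the cross-covariance, let $\Sigma=A_0$, which need not be diagonal here, and let $\bar A_t=\E A_t\preceq\Sigma$. The drift of $A_t$ is $-G_tG_t^\top$. The Schur complement $A_t-G_tG_t^\top$ is annihilated by $\Pi_t$ and is at most $A_t$, so it is at most $(I_d-\Pi_t)A_t(I_d-\Pi_t)$. Therefore, for almost every $t$,
\[
 \frac{\dd}{\dd t}\bar A_t\preceq-\bar A_t+(I_d-\Pi_t)\Sigma(I_d-\Pi_t).
\]
Since $\E[XY^\top]=\E[a_Ta_T^\top]=\Sigma-\bar A_T$, integration gives
\begin{equation}\label{eq:cov}
 \E[XY^\top]\succeq(1-e^{-T})\Sigma-\int_0^Te^{-(T-t)}(I_d-\Pi_t)\Sigma(I_d-\Pi_t)\,\dd t .
\end{equation}
For diagonal $\Sigma$, the right-hand side is diagonal with entries $(1-e^{-(T-t_i)})\Sigma_{ii}=s_i\Sigma_{ii}$.

\subsection{The entropy identity and Gaussian comparison}\label{sec:entropy}

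Let $H$ denote Shannon entropy. We use a standard formula, closely related to the one for Gaussian channels with feedback \cite{KZZ}. Suppose $q_t$ is an $(\cF_t)$-martingale of probability vectors on a finite set. By martingale representation, $\dd q_t(z)=\ip{h_t(z)}{\dd W_t}$. A nonnegative martingale stays at zero once it gets there, so we may write $h_t(z)=q_t(z)b_t(z)$. Then
\begin{equation}\label{eq:entropy}
 H(q_0)-\E H(q_t)=\frac12\,\E\int_0^t\sum_zq_u(z)|b_u(z)|^2\,\dd u .
\end{equation}
To check this, apply It\^o's formula to $(q+\eta)\log(q+\eta)$ and let $\eta\downarrow0$ by monotone convergence.

Fix $n\ge2$. We apply \eqref{eq:entropy} to the joint posterior
\[
 q_t(z)=\Pr\bigl((X^1,\dots,X^n)=z\bigm|\cF_t\bigr),\qquad z\in\mathcal X^n .
\]
Its coefficient $b_t$ is not explicit, but we will only need its projection onto functions of one copy at a time. Define
\begin{equation}\label{eq:b0}
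 b_t^0=\frac1{1+(n-1)\sigma_t}\sum_{j=1}^n\xi_t(X^j),\qquad
 \zeta_t=b_t(X^1,\dots,X^n)-b_t^0 .
\end{equation}

\begin{lemma}[Total correlation identity]\label{lem:identity}
The copies constructed above satisfy
\begin{equation}\label{eq:identity}
 \TC(X^1,\dots,X^n)=\frac12\,\E\int_0^T
 \left(\frac{n(n-1)\sigma_t}{1+(n-1)\sigma_t}\,N_t-|\zeta_t|^2\right)\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Abbreviate $b_t=b_t(X^1,\dots,X^n)$. We have $q_T=p_T^{\otimes n}$, so $H(q_T)=nH(p_T)$. Using \eqref{eq:entropy} for both $p$ and $q$, together with \eqref{eq:xi}, we get
\begin{equation}\label{eq:difference}
 \TC=n\bigl[H(p_0)-\E H(p_T)\bigr]-\bigl[H(q_0)-\E H(q_T)\bigr]
 =\frac12\,\E\int_0^T\bigl(nN_t-|b_t|^2\bigr)\dd t .
\end{equation}
The $j$th marginal of $q_t$ is $p_t$. Comparing stochastic integrands gives, for almost every $t$,
\[
 \sum_{z:\,z^j=x}q_t(z)b_t(z)=p_t(x)\xi_t(x),\qquad\text{that is,}\qquad
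 \E[b_t\mid X^j,\cF_t]=\xi_t(X^j).
\]
By Lemma~\ref{lem:regression}, $b_t^0$ has the same conditional mean:
\[
 \E[b_t^0\mid X^j,\cF_t]=\frac{\xi_t(X^j)+(n-1)\sigma_t\,\xi_t(X^j)}{1+(n-1)\sigma_t}=\xi_t(X^j).
\]
Hence, given $\cF_t$, the vector $\zeta_t$ is orthogonal to every $\xi_t(X^j)$, and so to $b_t^0$. The last display also gives $\E[\ip{b_t^0}{\xi_t(X^j)}\mid\cF_t]=N_t$ for each $j$. Therefore
\[
 \E[|b_t|^2\mid\cF_t]=\frac{nN_t}{1+(n-1)\sigma_t}+\E[|\zeta_t|^2\mid\cF_t].
\]
Substituting this into \eqref{eq:difference} proves the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that the support is finite. Use $N_t\le\#\{i:t_i\le t\}$ in \eqref{eq:identity}, and change variables by $\dd\sigma_t=-(1-\sigma_t)\,\dd t$. Coordinate $i$ contributes at most
\[
 \frac12\int_0^{s_i}\frac{n(n-1)\sigma}{(1+(n-1)\sigma)(1-\sigma)}\,\dd\sigma=g_n(s_i).
\]
Thus
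\begin{equation}\label{eq:deficit}
 \TC(X^1,\dots,X^n)\le\sum_ig_n(s_i)-\frac12\,\E\int_0^T|\zeta_t|^2\,\dd t ,
\end{equation}
which gives (a). Parts (b) and (c) were proved in Section~\ref{sec:construction}. Appendix~\ref{app:limit} extends all three to general $\mu$.

For sharpness we change the reference measure, as \cite{ZCOW} does for $n=2$. Let $Q$ be the centered Gaussian law on $(\R^d)^n$ whose covariance has diagonal blocks $I_d$ and off-diagonal blocks $S$. The off-diagonal blocks of its inverse covariance equal $-M$, where
\[
 M=S(I_d-S)^{-1}(I_d+(n-1)S)^{-1}\succeq0 .
\]
So $\ell=\log(\dd Q/\dd\gamma^{\otimes n})$ is the sum of $\sum_{j<l}\ip{x^j}{Mx^l}$ and of terms that each involve at most one copy. If a coupling $\pi$ of $n$ copies of $\gamma$ meets the covariance constraints, then $\E_\pi\ell\ge\E_Q\ell$. Hence
\[
 \KL(\pi\|\gamma^{\otimes n})=\KL(\pi\|Q)+\E_\pi\ell\ge\E_Q\ell=\sum_ig_n(s_i).
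\]
The strict inequality is proved in Appendix~\ref{app:strict}.
\end{proof}

\section{Gaussian extremality for different marginals}\label{sec:two}

\subsection{Problem formulation and Gaussian comparison}

Let $\mu,\nu\in\cP_2(\R^d)$ have means $m_\mu,m_\nu$ and covariances $\Sigma_\mu,\Sigma_\nu$. Define
\[
 \Gamma_{\mu,\nu}(R)=\sup_{\substack{X\sim\mu,\ Y\sim\nu\\ I(X;Y)\le R}}\E\ip{X-m_\mu}{Y-m_\nu},
 \qquad \tau=\Gamma_{\mu,\nu}(\infty).
\]
Expanding the square in \eqref{eq:problem} gives
\[
 D_{\mu,\nu}(R)-W_2^2(\mu,\nu)=2\bigl(\tau-\Gamma_{\mu,\nu}(R)\bigr).
\]
In dimension one, it is shown in \cite[Section~IV-A]{ZCOW} that $\Gamma_{\mu,\nu}(R)$ can be smaller than $\rho(R)$ times the product of the standard deviations. Part (a) below shows that the inequality becomes true, in every dimension, when this product is replaced by the maximal covariance $\tau$. Part (b) is \eqref{eq:excess-intro}.

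\begin{theorem}[Gaussian extremality for two marginals]\label{thm:two}
Let $\mu,\nu\in\cP_2(\R^d)$ and $0\le R<\infty$.
\begin{enumerate}[label=(\alph*)]
\item We have
\begin{equation}\label{eq:multiplicative}
 \Gamma_{\mu,\nu}(R)\ge\tau\sqrt{1-e^{-2R/d}} .
\end{equation}
When $R>0$ and $\tau>0$, equality holds if and only if both laws are Gaussian and $\Sigma_\mu\Sigma_\nu$ is a positive multiple of $I_d$.
\item Suppose $\Sigma_\mu,\Sigma_\nu\succ0$, and let $\lambda_1,\dots,\lambda_d$ be the positive square roots of the eigenvalues of $\Sigma_\mu\Sigma_\nu$. Then
\begin{equation}\label{eq:additive}
 \tau-\Gamma_{\mu,\nu}(R)\le
 \min_{\substack{R_i\ge0\\ \sum_iR_i\le R}}\ \sum_{i=1}^d\lambda_i\bigl(1-\rho(R_i)\bigr),
\end{equation}
with equality when both laws are Gaussian.
\end{enumerate}
\end{theorem}

When $\nu$ is the image of $\mu$ under a matrix $M\succ0$, we have $\tau=\Tr(M\Sigma_\mu)$. In this special case \eqref{eq:additive} is the constrained form of the free-energy comparison on which \cite{ZCOW} is based.

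\subsection{Proof by composition of couplings}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Center both laws, and let $(X,V)$ be a coupling of $\mu$ and $\nu$ attaining $\tau$. Let $(V,Y)$ be a pair given by Theorem~\ref{thm:main} for the law $\nu$. Join the two couplings into a Markov chain $X-V-Y$. Then
\begin{equation}\label{eq:composition}
 I(X;Y)\le I(V;Y),\qquad \E\ip XY=\E\ip X{\E[Y\mid V]} .
\end{equation}
With $S=sI_d$ and $s=\rho(R/d)$, the information is at most $R$ and the covariance is $s\tau$. This proves \eqref{eq:multiplicative}.

For (b), write $\Sigma_\mu^{1/2}\Sigma_\nu\Sigma_\mu^{1/2}=O\Lambda^2O^\top$ with $O$ orthogonal and $\Lambda=\diag(\lambda_i)$. Set $L=\Lambda^{1/2}O^\top\Sigma_\mu^{-1/2}$. The map $(x,y)\mapsto(Lx,L^{-\top}y)$ preserves $\ip xy$ and mutual information, and it turns both covariances into $\Lambda$. In these coordinates, choose $s_i=\rho(R_i)$. Then $I(X;Y)\le R$, and \eqref{eq:composition} and \eqref{eq:contraction} give
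\[
 \tau-\E\ip XY=\sum_i\E\bigl[X_i\,(V_i-\E[Y_i\mid V])\bigr]
 \le\sum_i(1-s_i)\|X_i\|_2\|V_i\|_2=\sum_i\lambda_i(1-s_i).
\]
This proves \eqref{eq:additive}.

If both laws are Gaussian, they both equal $\cN(0,\Lambda)$ in these coordinates, so $\tau=\sum_i\lambda_i$. For any feasible coupling, put $R_i=I(X_i;Y_i)$. Independence of the $X_i$ gives $\sum_iR_i\le R$. The sharpness statement of Theorem~\ref{thm:main} in dimension one gives $\E[X_iY_i]\le\lambda_i\rho(R_i)$. So equality holds in \eqref{eq:additive}, and we obtain the Gaussian formula (compare \cite{CWL})
\begin{equation}\label{eq:gaussian}
 \Gamma_{\mu,\nu}(R)=\max_{\sum_iR_i\le R}\ \sum_i\lambda_i\,\rho(R_i).
\end{equation}

It remains to settle equality in (a). Suppose $\nu$ is not a nondegenerate Gaussian. Then it has a pair with coefficient $s=\rho(R/d)$ and information strictly below $R$. Mix this pair, with small weight, with one that has a coefficient $s'>s$. Relative entropy is convex, so the mixture still has information at most $R$. Its regression is linear with a coefficient larger than $s$, so \eqref{eq:multiplicative} is strict. The same argument applies to $\mu$.

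For nondegenerate Gaussians, equality means that $R_i=R/d$ is optimal in \eqref{eq:gaussian}. Since $\rho$ is concave with $\rho'>0$, this happens exactly when all $\lambda_i$ are equal. As $\Sigma_\mu\Sigma_\nu$ is diagonalizable, this is the stated condition.
\end{proof}

\subsection{Entropic optimal transport}

For $\varepsilon\ge0$, let $\OT_\varepsilon(\mu,\nu)$ be the infimum of $\frac12\E|X-Y|^2+\varepsilon I(X;Y)$ over all couplings, with the second term omitted when $\varepsilon=0$.

\begin{corollary}[Entropic approximation error]\label{cor:eot}
For all $\mu,\nu\in\cP_2(\R^d)$ and $\varepsilon>0$,
\begin{equation}\label{eq:eot}
 \OT_\varepsilon(\mu,\nu)-\OT_0(\mu,\nu)\le\frac{\varepsilon d}2\log\Bigl(1+\frac{e\,\tau}{\varepsilon d}\Bigr),
\end{equation}
and the constant $e$ cannot be lowered. Among all pairs with given positive definite covariances, the left-hand side is maximized by Gaussian laws.
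\end{corollary}

\begin{proof}
The left-hand side equals $\inf_{R\ge0}\{\tau-\Gamma_{\mu,\nu}(R)+\varepsilon R\}$. The last assertion therefore follows from Theorem~\ref{thm:two}(b).

Choose $s\in[0,1)$ with $s/(1-s^2)=\tau/(\varepsilon d)$, and take $R=d\,g_2(s)$. By \eqref{eq:multiplicative}, the left-hand side of \eqref{eq:eot} is at most
\begin{equation}\label{eq:eot-exact}
 \tau(1-s)+\varepsilon d\,g_2(s)=\frac{\varepsilon d}2\log\frac{e^{2s/(1+s)}}{1-s^2}.
\end{equation}
It suffices to show that $f(s)=1-s^2+es-e^{2s/(1+s)}$ is nonnegative on $[0,1]$. This holds because $f(0)=f(1)=0$ and
\[
 f''(s)=-2+\frac{4s}{(1+s)^4}\,e^{2s/(1+s)}\le-2+\frac{27e}{64}<0 .
\]
For $\mu=\nu=\gamma$, our choice of $R$ is optimal and \eqref{eq:eot-exact} is the exact value. As $\varepsilon\to0$, the argument of its logarithm is asymptotic to $e\tau/(\varepsilon d)$.
\end{proof}

Compared with the quadratic-cost bound of \cite{EN}, inequality \eqref{eq:eot} needs only second moments and has the best possible term of order $\varepsilon$.

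\begin{remark}[The Blaschke--Santal\'o inequality]
For sufficiently regular marginals with differential entropies $h(\mu)$ and $h(\nu)$, it is known \cite{CT} that
\[
 \OT_\varepsilon-\OT_0=\tfrac\varepsilon2\bigl(h(\mu)+h(\nu)\bigr)-\tfrac{\varepsilon d}2\log(2\pi\varepsilon)+o(\varepsilon).
\]
Whenever this expansion holds, \eqref{eq:eot} implies $h(\mu)+h(\nu)\le d\log(2\pi e\tau/d)$. This is the entropic form of the Blaschke--Santal\'o inequality \cite{Fathi}. Thus \eqref{eq:multiplicative} may be viewed as a finite-rate version of it.
\end{remark}

\section{Gaussian extremality with limited common randomness}\label{sec:cr}

Consider source coding with a prescribed output law, communication rate $R$, and common randomness rate $C$. Its single-letter description \cite{SLY} involves Markov chains
\begin{equation}\label{eq:chain}
 X-U-Y,\qquad X\sim\mu,\quad Y\sim\nu,\qquad I(X;U)\le R,\quad I(Y;U)\le R+C .
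\end{equation}
Let $\Gamma_{\mu,\nu}(R,C)$ be the supremum of $\E\ip{X-m_\mu}{Y-m_\nu}$ over these chains. Maximizing this covariance is the same as minimizing the quadratic distortion.

\begin{theorem}[Two information budgets]
For $\mu,\nu\in\cP_2(\R^d)$ and finite $R,C\ge0$,
\[
 \Gamma_{\mu,\nu}(R,C)\ge\rho\Bigl(\frac Rd\Bigr)\,\rho\Bigl(\frac{R+C}d\Bigr)\,\tau .
\]
Equality holds when both laws are Gaussian and $\Sigma_\mu\Sigma_\nu$ is a positive multiple of $I_d$.
\end{theorem}

\begin{proof}
Center both laws, and put $a=\rho(R/d)$ and $b=\rho((R+C)/d)$. Let $U=(X',Y')$ be a coupling attaining $\tau$. Given $U$, generate $X$ from $X'$ and $Y$ from $Y'$ independently, using the pairs of Theorem~\ref{thm:main} with coefficients $a$ and $b$. The chain satisfies \eqref{eq:chain}, and
\[
 \E\ip XY=\E\ip{aX'}{bY'}=ab\,\tau .
\]

In the Gaussian case, the change of coordinates in the proof of Theorem~\ref{thm:two} makes both laws $\cN(0,\lambda I_d)$, with $\tau=d\lambda$. For any feasible chain, the Gaussian rate-distortion bound \cite{CoverThomas} gives
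\[
 \E\bigl|\E[X\mid U]\bigr|^2\le a^2\tau,\qquad \E\bigl|\E[Y\mid U]\bigr|^2\le b^2\tau .
\]
Conditional independence and the Cauchy--Schwarz inequality then give $\E\ip XY\le ab\,\tau$.
\end{proof}

\begin{remark}[Rate-distortion-perception]
Take $\nu=\mu$ centered and $X'=Y'$ in this construction, and set $M=\E[X\mid U]=aX'$. Then
\[
 \E|X-M|^2=(1-a^2)\Tr\Sigma_\mu,\qquad \E|Y-M|^2=(1+a^2-2ab)\Tr\Sigma_\mu .
\]
For a scalar source, these are exactly the two errors in the Gaussian rate-distortion-perception formula with limited common randomness \cite[Section~IV-A]{ZCOW}. The scalar non-strict comparison of that paper therefore follows without its fixed-point argument.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The Gaussian information budget suffices for more than a prescribed covariance. It pays for an exactly linear regression, and a single exchangeable sequence meets the Gaussian bound for every number of copies. Linear regression can be composed with an arbitrary coupling, and this extends Gaussian extremality from self-couplings to general quadratic transport.

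Two questions are left open. First, we have characterized equality only for two copies and $S=sI_d$. For other positive definite targets, strictness is known under the covariance constraint alone \cite{ZCOW}, but we have not proved it under \eqref{eq:regression}. Second, our copies all have the same pairwise correlation. Joining pairs along a tree also reproduces every Gaussian tree model with nonnegative scalar edge correlations, at no greater total correlation. We do not know what happens for general graphs.

\appendices

\section{Existence of the localization process}\label{app:sde}

Fix a projection $\Pi$ and a set $\mathcal Y\subseteq\mathcal X$. For probability vectors $p$ with support exactly $\mathcal Y$, the range of $\Pi A\Pi$ is the span of $\{\Pi(x-x'):x,x'\in\mathcal Y\}$, which does not depend on $p$. The coefficients of \eqref{eq:sde} are therefore smooth on this open face of the simplex. They preserve total mass by \eqref{eq:xi}. Hence there is a unique strong solution up to the time at which it leaves every compact subset of the face.

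If that time is finite, the solution converges there, because it is a bounded local martingale. The limit lies on a smaller face, and we restart from it. We also restart at each time $t_i$, with the new projection. At most $|\mathcal X|+d$ restarts occur. The result is a continuous adapted solution on $[0,T]$. Its integrands are bounded, since $p_t(x)^2|\xi_t(x)|^2\le d$.

If a restart occurs at time $\theta$, then until the next one each positive weight satisfies
\[
 p_t(x)=p_\theta(x)\exp\Bigl(\int_\theta^t\ip{\xi_u(x)}{\dd W_u}-\frac12\int_\theta^t|\xi_u(x)|^2\,\dd u\Bigr).
\]
Two points with $x_{\prec i}=x'_{\prec i}$ receive the same factor before time $t_i$. By continuity and induction over the restarts, $p_t(x)/p_0(x)=p_t(x')/p_0(x')$ for all $t\le t_i$.

\section{Passage to general laws}\label{app:limit}

Let $\mu\in\cP_1(\R^d)$ be centered. Partition $\R$ into the dyadic intervals of length $2^{-k}$ in $[-k,k)$ and the two remaining half-lines. Let $f_{k,i}(x_i)$ be the conditional mean of $X_i$ on the cell containing $x_i$, and set $f_k(x)=(f_{k,i}(x_i))_{i\le d}$. By martingale convergence, $f_k(X)\to X$ in $L^1$, and in $L^2$ if $\mu\in\cP_2(\R^d)$. The law $\mu_k$ of $f_k(X)$ is centered and finitely supported.

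Let $(\widehat X^j)$ be the sequence of Section~\ref{sec:construction} for $\mu_k$. Independently for each $j$, draw $X^j$ from $\mu$ conditioned on $f_k(X^j)=\widehat X^j$. The law $P_k$ of $(X^j)$ is exchangeable with marginal $\mu$. By data processing, its total correlations are at most those of $(\widehat X^j)$. Since the marginal is fixed, a subsequence of $(P_k)$ converges weakly to an exchangeable law $P$ with marginal $\mu$. Lower semicontinuity of relative entropy gives (a) for $P$.

Suppose $\varphi\in L^\infty(\mu)$ and $\psi\in L^1(\mu)$, or that both functions lie in $L^2(\mu)$. Then
\begin{equation}\label{eq:weak}
 \E_{P_k}[\varphi(X)\psi(Y)]\longrightarrow\E_P[\varphi(X)\psi(Y)].
\end{equation}
Indeed, approximate first $\psi$ and then $\varphi$ by bounded continuous functions. The errors are uniform in $k$ because the marginals are fixed. It follows that the functions $m_k(x)=\E_{P_k}[f_k(Y)\mid X=x]$ converge weakly in $L^1(\mu)$ to $m(x)=\E_P[Y\mid X=x]$.

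The finite case gives $m_{k,i}=s_if_{k,i}+(1-s_i)r_{k,i}$. Because $f_k$ acts coordinatewise, $r_{k,i}$ is a function of $x_{\prec i}$, and
\[
 \|r_{k,i}\|_1\le\bigl\|\E[X_i\mid X_{\prec i}]\bigr\|_1+\|f_{k,i}(X_i)-X_i\|_1 .
\]
The functions of $x_{\prec i}$ form a weakly closed subspace of $L^1(\mu)$, and the norm is weakly lower semicontinuous. This proves (b).

If $\mu\in\cP_2(\R^d)$, then $\|f_{k,i}-m_{k,i}\|_2\le(1-s_i)\|X_i\|_2$. Balls of $L^2(\mu)$ are convex and closed in $L^1(\mu)$, hence weakly closed, so \eqref{eq:contraction} follows. Finally, the covariance $\Sigma_k$ of $\mu_k$ converges to $\Sigma$. By \eqref{eq:weak}, inequality \eqref{eq:cov} passes to the limit, which completes (c).

\section{The equality case}\label{app:strict}

Let $S=sI_d$ with $0<s<1$, and let $\mu\in\cP_2(\R^d)$ be centered. If the covariance is singular, apply the theorem in the span of the support. This gives $I(X;Y)\le(d-1)g_2(s)$. Otherwise, since the regression identity is invariant under linear maps, we may assume $\Sigma=I_d$.

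Suppose that the pair obtained in Appendix~\ref{app:limit} has $I(X;Y)=d\,g_2(s)$. We show that $\mu=\gamma$. Below, $n=2$, all variables and processes are those built from $\mu_k$, and limits are taken along the chosen subsequence. By \eqref{eq:deficit} and lower semicontinuity,
\begin{equation}\label{eq:zeta}
 \E\int_0^T|\zeta_t|^2\,\dd t\longrightarrow0 .
\end{equation}
Here $\Pi_t=I_d$ and $G_t=A_t^{1/2}$. Thus $e^tA_t$ is a martingale with mean $\Sigma_k$, and $\Tr\Sigma_k\le d$.

Conditioning on $X=x$ changes the measure on $\cF_t$ by the density $p_t(x)/p_0(x)$. By Girsanov's theorem \cite[Chapter~VIII]{RY}, the process $B_t=W_t-\int_0^t\xi_u(X)\,\dd u$ is a Brownian motion in the filtration enlarged by $X$. In particular, it is independent of $X$. By \eqref{eq:Gxi}, $\dd a_t=(X-a_t)\,\dd t+A_t^{1/2}\dd B_t$. We therefore have two expressions for the posterior mean:
\begin{equation}\label{eq:two-forms}
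 a_t=\int_0^tA_u^{1/2}\,\dd W_u=(1-e^{-t})X+\int_0^te^{-(t-u)}A_u^{1/2}\,\dd B_u .
\end{equation}
We will show that $A_t$ is asymptotically deterministic and then compare them.

\emph{Step 1: the deficit controls the fluctuations of $A_t$.}
Fix a unit vector $v$. It\^o's formula gives
\[
 \dd(e^tv^\top A_tv)=e^t\ip{\kappa_t}{\dd W_t},\qquad
 \kappa_t=\E\bigl[\ip v{X-a_t}^2\,\xi_t(X)\bigm|\cF_t\bigr].
\]
For any function $\varphi$, the martingale $\E[\varphi(X,Y)\mid\cF_t]$ has integrand $\E[\varphi(X,Y)\,b_t\mid\cF_t]$. By Lemma~\ref{lem:regression},
\[
 \E[\ip vX\ip vY\mid\cF_t]=\ip v{a_t}^2+\sigma_t\,v^\top A_tv ,
\]
and the integrand of the right-hand side is $2\ip v{a_t}A_t^{1/2}v+\sigma_t\kappa_t$. The functions $\ip vX$ and $\ip vY$ each give the integrand $A_t^{1/2}v$, and constants give zero. Hence the product $Z_t=\ip v{X-a_t}\ip v{Y-a_t}$ satisfies
\[
 \E[Z_tb_t\mid\cF_t]=\sigma_t\kappa_t .
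\]
On the other hand, \eqref{eq:b0} and Lemma~\ref{lem:regression} give $\E[Z_tb_t^0\mid\cF_t]=2\sigma_t\kappa_t/(1+\sigma_t)$. Subtracting and applying the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:kappa}
 \Bigl(\frac{\sigma_t(1-\sigma_t)}{1+\sigma_t}\Bigr)^2|\kappa_t|^2
 \le16\,\E[|X|^4\mid\cF_t]\;\E[|\zeta_t|^2\mid\cF_t].
\end{equation}

\emph{Step 2: posterior fourth moments are tight.}
Fix $0<\delta<T/2$ and $L>d$. Let $\theta$ be the first time at which the martingale $\E[|X|^2\mid\cF_t]=|a_t|^2+\Tr A_t$ reaches $L$. Doob's inequality gives $\Pr(\theta\le\delta)\le d/L$. On the event $\{\theta>\delta\}$, \eqref{eq:two-forms} implies
\[
 (1-e^{-\delta})|X|\le\sqrt L+\Bigl|\int_0^{\delta\wedge\theta}e^{-(\delta-u)}A_u^{1/2}\,\dd B_u\Bigr| .
\]
By the Burkholder--Davis--Gundy inequality, $\E[|X|^4\mathbf 1_{\{\theta>\delta\}}]$ is bounded uniformly in $k$. Apply Doob's inequality to the martingale $\mathbf 1_{\{\theta>\delta\}}\E[|X|^4\mid\cF_t]$, $t\ge\delta$. Since $L$ is arbitrary, $\sup_{\delta\le t\le T}\E[|X|^4\mid\cF_t]$ is bounded in probability, uniformly in $k$.

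On $[0,T/2]$, $\sigma_t$ stays away from $0$ and $1$. So \eqref{eq:zeta} and \eqref{eq:kappa} show that $\int_\delta^{T/2}|\kappa_t|^2\,\dd t\to0$ in probability. As $v$ is arbitrary,
\begin{equation}\label{eq:frozen}
 e^tA_t-e^\delta A_\delta\longrightarrow0\quad\text{in probability},\qquad\delta\le t\le T/2 .
\end{equation}

\emph{Step 3: the initial interval.}
By \eqref{eq:entropy}, $\E\,\KL(p_\delta\|p_0)=H(p_0)-\E H(p_\delta)\le d\delta/2$. Pinsker's inequality then gives $\E\sum_x|p_\delta(x)-p_0(x)|\le\sqrt{d\delta}$. Also, $\E|a_\delta|^2\le d\delta$. For every $K>0$ we thus have, in operator norm,
\[
 \E\|A_\delta-\Sigma_k\|\le K\sqrt{d\delta}+2\int_{\{|x|^2>K\}}|x|^2\,\dd\mu_k+d\delta .
\]
The laws $\mu_k$ are uniformly square-integrable, so the left-hand side tends to zero as $\delta\to0$, uniformly in $k$. Together with \eqref{eq:frozen}, this shows that $A_t\to e^{-t}I_d$ in probability for each $t\le T/2$.

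\emph{Step 4: identification of $\mu$.}
Since $\E\Tr A_t\le de^{-t}$, Fatou's lemma gives
\[
 \E\Tr\bigl[(A_t^{1/2}-e^{-t/2}I_d)^2\bigr]\le2de^{-t}-2e^{-t/2}\,\E\Tr A_t^{1/2}\longrightarrow0 .
\]
By dominated convergence and the It\^o isometry, we may replace $A_u^{1/2}$ by $e^{-u/2}I_d$ in both integrals of \eqref{eq:two-forms} at $t=T/2$, with an error that vanishes in $L^2$.

Put $c=1-e^{-T/2}$. The first expression converges in law to $\cN(0,cI_d)$. The second converges in law to $cX'+\sqrt{c(1-c)}\,G$, with $X'\sim\mu$ and $G\sim\gamma$ independent. Equating characteristic functions gives
\[
 \widehat\mu(c\omega)\,e^{-c(1-c)|\omega|^2/2}=e^{-c|\omega|^2/2},\qquad\omega\in\R^d .
\]
Hence $\mu=\gamma$, as required.

\end{document}
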